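\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\title{Free energy of low autocorrelation binary sequences\\ at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bernasconi model weights a binary sequence by the sum of squares of its sample autocovariances. In 1994 Marinari, Parisi and Ritort predicted the high temperature free energy of its periodic version by replacing the Fourier transform with a random rotation. We prove their formula for all inverse temperatures below an absolute constant. This gives the exact exponential growth rate of the number of sequences whose energy lies below a given level near the mean, and it shows that the model has a phase transition. For the open (aperiodic) model, we prove that the free energy converges at high temperature and equals that of a Gaussian model with one Lagrange multiplier per site. The proof combines the method of matched words with a spectral gap estimate.
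\end{abstract}

\noindent\emph{Keywords:} Bernasconi model; free energy; merit factor; method of moments; sample autocovariance matrix; universality.

\section{Introduction}

Let $x=(x_1,\dots,x_n)$ be a real sequence. Its \emph{sample autocovariances} and their \emph{circular} versions are
\[
\hat\gamma_x(k)=n^{-1}\sum_{j=1}^{n-k}x_jx_{j+k},\qquad
\hat\gamma^\circ_x(k)=\hat\gamma_x(k)+\hat\gamma_x(n-k),\qquad 0\le k<n,
\]
with $\hat\gamma_x(n)=0$. The \emph{sample autocovariance matrix} is $\Gamma_n(x)=((\hat\gamma_x(|i-j|)))_{i,j\le n}$. For $x\in\{-1,1\}^n$ define the \emph{open} and \emph{periodic energies}
\begin{equation}
\cE(x)=n\sum_{k=1}^{n-1}\hat\gamma_x(k)^2,\qquad
\cE^\circ(x)=n\sum_{k=1}^{n-1}\hat\gamma^\circ_x(k)^2,
\end{equation}
and the \emph{partition functions}
\begin{equation}
Z_n(\beta)=\sum_{x\in\{-1,1\}^n}e^{-\beta\cE(x)},\qquad
Z^\circ_n(\beta)=\sum_{x\in\{-1,1\}^n}e^{-\beta\cE^\circ(x)}.
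\end{equation}

This is the model of Bernasconi \cite{Ber}. The ratio $n/(2\cE(x))$ is the \emph{merit factor} of Golay \cite{Gol}, so $Z_n$ counts binary sequences according to their merit factor. The model has no random couplings, yet in simulations it behaves like a glass. Through the work of Bouchaud and M\'ezard \cite{BM} and of Marinari, Parisi and Ritort \cite{MPR}, it became a standard example of a glass without disorder.

The energy $\cE^\circ$ is a function of the discrete Fourier transform of $x$. Marinari, Parisi and Ritort replaced this transform by a random rotation, and proposed that nothing changes at high temperature. In our normalisation, their prediction is that $n^{-1}\log Z_n^\circ(\beta)$ converges to
\begin{equation}\label{phi}
\phi(\beta)=\log 2-\frac12+\frac12\min_{\kappa\in\R}\,\log\int_0^\infty e^{-\kappa(t-1)-2\beta(t-1)^2}\,dt .
\end{equation}
As far as we know, even the existence of the limit has not been proved at any $\beta>0$, for either model.

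In this article we prove the prediction for $0<\beta\le\beta_0$, where $\beta_0$ is an absolute constant (Theorem \ref{thper}). We also prove that the open model has a limiting free energy in this range (Theorem \ref{thopen}). Both results come with a comparison between binary and Gaussian inputs (Theorem \ref{thgauss}).

Earlier rigorous work concerns the two ends of the temperature scale. At $\beta=0$, Borwein and Lockhart \cite{BL} found the typical energy, and central limit theorems are due to Katz and Ramirez \cite{KR} and to Chen, Fang and Zhang \cite{CFZ}. At $\beta=\infty$, it was recently shown in \cite{OAI} that $\min\cE=o(n)$. These results do not determine the exponentially small probabilities that govern $Z_n(\beta)$.

For quadratic energies with a Haar distributed eigenbasis, the high temperature free energy was found by Bhattacharya and Sen \cite{BS}. Several authors have shown that a bounded number of steps of an iterative algorithm cannot distinguish a structured matrix from a random one \cite{BLM,DLS,WZF}. The closest result of this kind is that of Gorini, Jones, Kunisky and Pesenti \cite{GJKP}, who treat deterministic Fourier-type matrices.

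The usual high temperature methods do not apply here. The constant sequence has energy of order $n^2$, so the free energy is infinite for $\beta<0$ and one cannot use analyticity at the origin. Moreover, the Hessian of the energy contains $\Gamma_n(x)$, whose operator norm is unbounded.

We take our starting point from Basak, Bose and Sen \cite{BBS}. They showed that $\Gamma_n$ has a universal limiting spectral distribution with unbounded support and finite moments. Following Bryc, Dembo and Jiang \cite{BDJ}, they expand a trace in the independent inputs, keep the \emph{matched} terms, and group these into \emph{words}. Each word is then counted through its \emph{generating vertices}. We use their work in two ways. First, we control the Hessian by its second spectral moment instead of its norm, and this suffices for a spectral gap. Second, we extend the count of words from traces to the polynomials that approximate a Langevin dynamics. The gap carries the outcome of the count from independent inputs to the Gibbs measure.

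\section{Main results}

Put $e(\theta)=e^{2\pi\ii\theta}$. In the \emph{open model}, $\int d\theta$ denotes the average over $\R/\Z$. In the \emph{periodic model}, it denotes the average over $n^{-1}\Z/\Z$. For $y\in\R^n$ let
\[
\hat y(\theta)=n^{-1/2}\sum_{j=1}^ny_je(j\theta),\qquad Q(y)=\int|\hat y(\theta)|^4\,d\theta .
\]
By Parseval's identity, on $\{-1,1\}^n$ we have
\begin{equation}\label{EQ}
\cE=\tfrac n2(Q-1)\quad\text{(open model)},\qquad \cE^\circ=n(Q-1)\quad\text{(periodic model)}.
\end{equation}

\begin{theorem}[Gaussian equivalence]\label{thgauss}
There is an absolute constant $\beta_0>0$ with the following property. Let $x$ be uniform on $\{-1,1\}^n$ and let $g$ be standard Gaussian in $\R^n$. In both models, for $0<\beta\le\beta_0$,
\[
\frac1n\log\E e^{-\beta nQ(x)}-\min_{\lambda\in[-1/8,1/8]^n}\frac1n\log\E\exp\Big\{-\beta nQ(g)+\sum_{j=1}^n\lambda_j(g_j^2-1)\Big\}\longrightarrow0 .
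\]
\end{theorem}

\begin{theorem}[Periodic model]\label{thper}
\textup{(a)} For $0<\beta\le\beta_0$, $n^{-1}\log Z_n^\circ(\beta)\to\phi(\beta)$.

\textup{(b)} There is $u_0<1$ such that for $u_0<u<1$,
\[
\#\{x\in\{-1,1\}^n:\cE^\circ(x)\le un\}=2^n\exp\{-nI(u)/2+o(n)\}.
\]
Here $I(u)$ is the least relative entropy, with respect to the standard exponential law, of a law with mean $1$ and variance $u$.

\textup{(c)} No subsequential limit of the functions $n^{-1}\log Z_n^\circ$ is analytic on $(0,\infty)$.
\end{theorem}

\begin{theorem}[Open model]\label{thopen}
For $0<\beta\le\beta_0$, $n^{-1}\log Z_n(\beta)$ converges.
\end{theorem}

\begin{rem}
(i) All limits are taken through all integers $n$. The constant $\beta_0$ is small, and we have not computed it. We do not locate the transition in Theorem \ref{thper}(c).

(ii) Some restriction on $\beta$ is necessary. Since $\cE^\circ\le4\cE$, the result of \cite{OAI} gives $\liminf n^{-1}\log Z_n^\circ(\beta)\ge0$ for all $\beta$. On the other hand, taking $\kappa=0$ in \eqref{phi} shows that $\phi(\beta)<0$ for $\beta>8\pi e^{-2}$. Our proofs do not use \cite{OAI}.

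(iii) Theorem \ref{thgauss} and \eqref{EQ} identify the limit in Theorem \ref{thopen} with the limit of a convex minimisation problem for a log-concave integral. We have no closed form for it. The site-dependent multipliers are those suggested by the adaptive TAP heuristic of Opper and Winther \cite{OW}.
\end{rem}

\section{Proofs}

We interpolate between binary and Gaussian inputs. The free energy stays constant along the interpolation if the field acting on a deleted site is Gaussian. This is the cavity method; see Talagrand \cite{Tal}. We delete a small positive fraction of the sites, so that an approximation in mean square is enough to identify these fields.

We use standard facts on Gaussian polynomials, hypercontractivity and Gaussian concentration \cite{Jan,BGL}. Constants $C$ never depend on $n$. Unless stated otherwise, the two models are treated together.

For a function $q$ of $\theta$, put $\check q_j=n^{1/2}\int q(\theta)e(-j\theta)\,d\theta$ for $1\le j\le n$. Then
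\[
\int|\hat y|^2=|y|^2/n,\qquad |\check q|^2\le n\int|q|^2 .
\]
Write $h=n\nabla Q$, $S=n\nabla^2Q$ and $\rho=(1+Q)^{1/4}$. Differentiation gives
\begin{equation}\label{hS}
h=4\re(|\hat y|^2\hat y)^\vee,\qquad
u^TSu=n\int\Big(4|\hat y|^2|\hat u|^2+8\big(\re\overline{\hat y}\hat u\big)^2\Big).
\end{equation}
In the open model, $S$ is $8\Gamma_n(y)$ plus a Hankel matrix.

\begin{lem}\label{lemQ}
\textup{(a)} $|\partial_{i_1}\cdots\partial_{i_r}Q|\le C\rho^{4-r}n^{-r/2}$ for $1\le r\le4$.

\textup{(b)} $\sum_jS_{ij}^2\le C\rho^4$, \ $\sum_{i,j}(\partial_iS_{ij})^2\le C\rho^2$, \ and $\sum_ih_i^4\le C\rho^{12}n^2$.

\textup{(c)} $(h\cdot u)^2\le\frac43nQ\,u^TSu$ for all $u$.

\textup{(d)} $\sum_i(S_{ii}-8|y|^2/n)^2\le32Q$.

\textup{(e)} $Q^{1/4}$ is a norm, $Q(\be_i)^{1/4}=n^{-1/2}$, and $Q(u)^{1/4}\le n^{-1/4}|u|$.
\end{lem}

\begin{proof}
The $r$th derivative of $Q$ in the directions $u_1,\dots,u_r$ is at most $C\int|\hat y|^{4-r}\prod_l|\hat u_l|$ in modulus, and $|\hat\be_i|=n^{-1/2}$. This gives (a). With one direction left arbitrary, Cauchy--Schwarz gives the first two bounds in (b). The third is the Hausdorff--Young inequality applied to \eqref{hS}.

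For (c), put $w=\re\overline{\hat y}\hat u$. Then $h\cdot u=4n\int|\hat y|^2w$ and $u^TSu\ge12n\int w^2$. For (d), use $S_{ii}=8|y|^2/n+4\re\int\hat y^2e(-2i\theta)\,d\theta$ and Bessel's inequality. Part (e) follows from $|\hat u(\theta)|\le|u|$.
\end{proof}

\subsection{Proof of Theorem \ref{thgauss}}

\subsubsection{The interpolating model}

We first weaken the energy where it is atypically large. Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ equal to $0$ on $[0,200]$ and to $1$ on $[201,\infty)$. Define $\Psi$ by $\Psi(0)=0$ and $\Psi'(q)=\exp\{-\int_0^q\zeta(s)\,ds/(2s)\}$. Then $\Psi(q)\le q$, with equality for $q\le200$, and
\begin{equation}\label{Psi}
0\le-\Psi''(q)\le\Psi'(q)/(2q),\qquad|\Psi^{(r)}(q)|\le C(1+q)^{1/2-r}\quad(1\le r\le3).
\end{equation}
Put $H=\beta n\Psi(Q)$, so that
\begin{equation}\label{hess}
\partial_i\partial_jH=\beta\big(\Psi'(Q)S_{ij}+\Psi''(Q)h_ih_j/n\big).
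\end{equation}
By Lemma \ref{lemQ}(c), $H$ is convex. By Lemma \ref{lemQ}(a),
\begin{equation}\label{Hder}
|\partial_iH|\le\beta|h_i|,\qquad|\partial_i\partial_jH|\le C\beta,\qquad|\partial_i^3H|\le C\beta n^{-1/2}.
\end{equation}

For $0\le\eta\le1$, let $\nu_\eta$ be the law of $\sqrt{1-\eta}\,x_1+\sqrt\eta\,g_1$, with $x_1$ and $g_1$ independent. For $|c|\le1/4$, let $\nu^c_\eta$ be the probability law proportional to $e^{cs^2}\nu_\eta(ds)$.

Let $\omega_j\in\{0,1\}$ be i.i.d.\ with $\Prob(\omega_j=0)=\epsilon$. A site with $\omega_j=0$ is a \emph{hole}, and we write $\omega y=(\omega_jy_j)_j$. For $\lambda\in\Lambda=[-1/8,1/8]^n$ define
\[
U_\omega(y)=H(\omega y)-\sum_j\lambda_j\omega_j(y_j^2-1),\qquad
F(\eta,\lambda)=\E\log\int e^{-U_\omega}\,d\nu_\eta^{\otimes n}.
\]
Let $\mu_\omega$ be the probability measure proportional to $e^{-U_\omega}\nu_\eta^{\otimes n}$, and let $\langle\cdot\rangle$ denote its expectation. Inside $\langle\cdot\rangle$, the functions $Q$, $h$ and $S$ are evaluated at $\omega y$.

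When $\eta>0$ and $t\ge0$, the law proportional to $e^{bs-ts^2/2}\nu_\eta^c(ds)$ is a mixture of two Gaussians. They have a common variance $\tau^2=(1/\eta+t-2c)^{-1}\le2\eta$. Their centres are $2\alpha$ apart, where $\alpha=\tau^2\sqrt{1-\eta}/\eta$. Hence
\begin{equation}\label{mix}
\alpha^2+\tau^2\le4 .
\end{equation}
The same holds for $\eta=0$, with $\alpha=1$ and $\tau=0$.

Let $\pi_\omega=\bigotimes_j\nu_\eta^{\lambda_j\omega_j}$, so that $\mu_\omega\propto e^{-H(\omega y)}\pi_\omega$. The coordinates of $\pi_\omega$ are symmetric, with variance at most $4$ and non-positive fourth cumulant. Matching indices in pairs gives $\int Q(\omega y)\,d\pi_\omega\le48$. Jensen's inequality then yields, for $q\le200$,
\begin{equation}\label{tail}
\mu_\omega(Q>q)\le e^{-\beta n(q-48)},\qquad
1\le\frac{\int e^{-H(\omega y)}\,d\pi_\omega}{\int e^{-\beta nQ(\omega y)}\,d\pi_\omega}\le2 .
\end{equation}

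We shall verify three statements for $0<\beta\le\beta_0$.

\medskip\noindent
(C1) For all $\eta$, $\lambda$, $\omega$, all $b\in\R^n$ and all $t\ge0$, the probability law proportional to $e^{b\cdot y-t|y|^2/2}\mu_\omega$ has covariance matrix at most $8I$. Under $\mu_\omega$, all moments of $y_j$ and of $\widehat{\omega y}(\theta)$ are bounded, and $\langle h_i^2\rangle\le C$. These bounds are absolute.

\medskip\noindent
For the next two, fix $\eta,\epsilon\in(0,1)$ and any sequence $\lambda=\lambda^{(n)}\in\Lambda$. Put
\[
\sigma_i^2=\E[\langle h_i^2\rangle\mid\omega_i=0],\qquad v_n=n^{-1}\E\langle|\omega y|^2\rangle,\qquad c_i=\lambda_i+\beta^2\sigma_i^2/2-4\beta v_n .
\]
By (C1), we can choose $\beta_0$ so that $|c_i-\lambda_i|<1/8$.

\medskip\noindent
(C2) We have $\E\big\langle\big|n^{-1}|\omega y|^2-v_n\big|\big\rangle\to0$, and for every real $t$,
\[
n^{-1}\sum_i\E\Big[\big|\langle e^{\ii th_i}\rangle-e^{-\sigma_i^2t^2/2}\big|^2\Bigm|\omega_i=0\Big]\to0 .
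\]

\noindent
(C3) For every continuous function $f$ of polynomial growth,
\[
n^{-1}\sum_i\Big|\E[\langle f(y_i)\rangle\mid\omega_i=1]-\int f\,d\nu_\eta^{c_i}\Big|\to0 .
\]

\subsubsection{Verification of (C1)}

The next lemma is an instance of the Bochner method of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. For a sign vector $x$, let $x^a$ be $x$ with coordinate $a$ flipped, and put $\nabla_af(x)=f(x^a)-f(x)$.

\begin{lem}\label{lemB}
Let $\pi\propto e^{-U}$ be a probability measure on a discrete cube, and put $B_{ab}=\nabla_a\nabla_bU$. Suppose that $\sum_{a\ne b}(1-e^{-B_{ab}(x)/2})w_aw_b\ge-|w|^2$ for all $x$ and $w$. Then
\[
\Var_\pi f\le\tfrac12\sum_a\E_\pi(\nabla_af)^2 .
\]
\end{lem}

\begin{proof}
Put $L_af(x)=\sqrt{\pi(x^a)/\pi(x)}\,\nabla_af(x)$ and $L=\sum_aL_a$. These operators are self-adjoint in $L^2(\pi)$, and
\[
-(f,L_af)=\tfrac12\sum_x\sqrt{\pi(x)\pi(x^a)}\,(\nabla_af)^2\le\tfrac12\E_\pi(\nabla_af)^2=\tfrac12\|L_af\|^2 .
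\]
For $a\ne b$, the weight $r(x)=\sqrt{\pi(x^a)\pi(x^b)}+\sqrt{\pi(x)\pi(x^{ab})}$ is invariant under both flips. Therefore
\[
\E_\pi\big[(1+e^{-B_{ab}/2})L_af\,L_bf\big]=\sum_xr\,\nabla_af\,\nabla_bf=\tfrac14\sum_xr\,(\nabla_a\nabla_bf)^2\ge0 .
\]
Thus $(L_af,L_bf)\ge\frac12\E_\pi[(1-e^{-B_{ab}/2})L_af\,L_bf]$. Summing and using the hypothesis, we get
\[
\|Lf\|^2\ge\tfrac12\sum_a\|L_af\|^2\ge-(f,Lf).
\]
So $-L$ has spectral gap at least $1$, and the lemma follows.
\end{proof}

\begin{lem}\label{lemcov}
Let $y_j$ be independent. Suppose each is the sum of a constant, $\alpha_j$ times a possibly biased sign, and an independent $N(0,\tau_j^2)$ variable, where $\alpha_j^2+\tau_j^2\le4$. Reweight the law of $y$ by $e^{-H(y)}$. If $\beta\le\beta_0$, then under the new law $\Cov(y)\le8I$ and $\Var(h_i)\le C\E\rho^4$.
\end{lem}

\begin{proof}
As in Simon and Griffiths \cite{SG}, replace each Gaussian by a normalised sum of independent signs. Since $e^{-H}$ is bounded and continuous, it suffices to prove the bounds after this replacement.

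Now $y$ is an affine function of signs $x_a$, each attached to one site $i(a)$. Flipping $x_a$ adds $d_a\be_{i(a)}$ to $y$, and $\sum_{a:\,i(a)=i}d_a^2\le16$ for each $i$. The biases do not affect second differences. So, with $i=i(a)$ and $j=i(b)$,
\[
B_{ab}=d_ad_b\int_0^1\!\!\int_0^1\partial_i\partial_jH(y')\,ds\,dt,\qquad y'=y+sd_a\be_i+td_b\be_j .
\]
We use this formula as the definition of $B_{aa}$ too. By \eqref{Hder}, $|B_{ab}|\le C\beta$.

Quantities written without an argument are evaluated at $y$. By Lemma \ref{lemQ}(a) and (e), $\rho(y')\asymp\rho$ and
\begin{align*}
Q(y')&=Q+O(\rho^3n^{-1/2}),\\
S_{ij}(y')&=S_{ij}+O(|\partial_iS_{ij}|+|\partial_jS_{ij}|+n^{-1}),\\
h_i(y')&=h_i(y+sd_a\be_i)+O(|S_{ij}|+\rho n^{-1/2}).
\end{align*}
The analogous estimate holds for $h_j(y')$. Put
\[
\tilde h_a=\int_0^1h_i(y+sd_a\be_i)\,ds=h_i+O(\rho^2),\qquad k_i=|h_i|+\rho^2 .
\]
Lemma \ref{lemQ}(b) gives $\sum k_i^4\le C\rho^{12}n^2$. Hence $k_i\le C\rho^3n^{1/2}$ and $\sum k_i^2\le C\rho^6n^{3/2}$. Inserting these estimates and \eqref{Psi} in \eqref{hess}, we obtain
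\begin{equation}\label{Bab}
B_{ab}=\beta d_ad_b\big(\Psi'S_{ij}+\Psi''\tilde h_a\tilde h_b/n+O(r_{ij})\big),
\end{equation}
where
\[
r_{ij}=\rho^{-2}\big(|\partial_iS_{ij}|+|\partial_jS_{ij}|+n^{-1}+n^{-1/2}|S_{ij}|\big)+\rho^{-7}n^{-3/2}k_ik_j .
\]
By Lemma \ref{lemQ}(b), $\sum_{i,j}r_{ij}^2\le C$.

Given $w$, put $u_i=\sum_{i(a)=i}d_aw_a$ and $\bar u_i=\sum_{i(a)=i}|d_aw_a|$, so that $|\bar u|\le4|w|$. Then $\sum_ad_aw_a\tilde h_a=h\cdot u+O(\rho^2n^{1/2}|w|)$. By \eqref{Psi} and Lemma \ref{lemQ}(c),
\[
\frac{|\Psi''|}n\Big(\sum_ad_aw_a\tilde h_a\Big)^2\le\frac{3|\Psi''|}{2n}(h\cdot u)^2+C|w|^2\le\Psi'\,u^TSu+C|w|^2 .
\]
Hence $\sum_{a\ne b}B_{ab}w_aw_b\ge-C\beta|w|^2$. Next, \eqref{Bab} gives
\[
\sum_{a,b}B_{ab}^2|w_aw_b|\le C\beta^2\sum_{i,j}\bar u_i\bar u_j\big(\rho^{-4}S_{ij}^2+\rho^{-12}n^{-2}k_i^2k_j^2+r_{ij}^2\big)\le C\beta^2|w|^2 .
\]
Here the first term is bounded through its row sums, and the other two by Cauchy--Schwarz. Since $1-e^{-B/2}=B/2+O(B^2)$ for bounded $B$, Lemma \ref{lemB} applies when $\beta_0$ is small.

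Taking $f=b\cdot y$ gives $\Var f\le8|b|^2$. Taking $f=h_i$, we have $\nabla_af=d_a(S_{i,i(a)}+O(\rho n^{-1/2}))$, and the sum of the squares is at most $C\rho^4$.
\end{proof}

The coordinates at holes are independent of all the others and have variance at most $4$. So the covariance bound in (C1) follows from \eqref{mix} and Lemma \ref{lemcov}, applied with $y_j=0$ at the holes. As $\mu_\omega$ is symmetric, it follows that $\langle e^{b\cdot y}\rangle\le e^{4|b|^2}$. This gives the moment bounds. Finally, $h_i$ is odd, so $\langle h_i^2\rangle\le C\langle\rho^4\rangle\le C$. This verifies (C1).

\subsubsection{Matching and negligibility of certain words}

Our words are encoded by \emph{diagrams}. A diagram $D$ is a connected bipartite multigraph with $s\ge1$ \emph{site} vertices, $m\ge0$ \emph{frequency} vertices and $\ell$ edges, each edge carrying a sign. We require that all degrees are even and that the signs at each frequency vertex sum to zero. Let $A_{av}$ be the sum of the signs of the edges joining the frequency vertex $a$ to the site vertex $v$.

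\begin{lem}\label{lemcount}
Let $\bj$ range over $(\Z/n\Z)^s$.

\textup{(a)} $n^{m-\ell/2}\#\{\bj:A\bj=0\}\le n$.

\textup{(b)} For each frequency vertex $o$, \ $n^{m-1-\ell/2}\#\{\bj:(A\bj)_a=0\text{ for all }a\ne o\}\le1$.

\textup{(c)} If a site vertex $o$ has degree at least $4$ and $D-o$ is connected, then
\[
n^{m-\ell/2}\#\{\bj:A\bj=0,\ j_v\ne j_o\text{ for all }v\ne o\}\le2 .
\]
\end{lem}

\begin{proof}
The case $m=0$ is trivial. Otherwise, by orthogonality of characters, the left side of (a) equals
\[
n^{s-\ell/2}\#\{\bk\in(\Z/n\Z)^m:A^T\bk=0\}.
\]
The left side of (b) is the same expression with the added condition $k_o=0$.

Prescribe the label $k_o$ of one frequency vertex, and follow an Euler circuit from it, labelling frequency vertices as they appear. The circuit makes $\ell/2$ passages through site vertices. At the last passage through $v$, all other edges at $v$ have been used. So the equation $(A^T\bk)_v=0$ determines the next label, if that label is new. Only the other $\ell/2-s$ passages can produce generating vertices, that is, free labels. Hence there are at most $n^{\ell/2-s}$ solutions. This proves (a) and (b).

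We prove (c) by induction on $\ell$. If all degrees are at least $4$, then $\ell/2\ge m+s$ and the bound is immediate. Otherwise some vertex has degree two. Each reduction below keeps $D$ a diagram, keeps the degree of $o$, and keeps $D-o$ connected.

Suppose a frequency vertex $a$ has degree two, with neighbours $v$ and $w$. Its equation is $j_v=j_w$. We cannot have $v=w=o$, since then $D-o=\{a\}$ and $o$ has degree two. If exactly one of $v,w$ is $o$, the count is zero. Otherwise delete $a$ and identify $v$ with $w$. Neither the count nor $m-\ell/2$ changes.

Suppose a site vertex $v$ has degree two, with neighbours $a\ne b$. After reversing all signs at $b$ if necessary, the two edges have opposite signs. The equation at $a$ determines $j_v$, and the sum of the equations at $a$ and $b$ does not contain $j_v$. Delete $v$ and identify $a$ with $b$. The count does not decrease, and $m-\ell/2$ is unchanged.

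Suppose finally that both edges at $v$ go to the same vertex $a$. If their signs are opposite, then $j_v$ occurs in no equation. Deleting $v$ divides the count by at most $n$ and raises $m-\ell/2$ by one. If their signs agree, then $A^T\bk=0$ forces $2k_a=0$. The Euler circuit from $a$ then shows that the left side of (a) is at most $2$.
\end{proof}

Adding a constant to all the labels $j_v$ preserves $A\bj$. So if we prescribe the label of one site vertex, the bounds in (a) and (c) improve by a factor $n$.

We now describe the polynomials to which the lemma applies. Related tree expansions appear in \cite{BLM,WZF,GJKP}. Attach to each site $j$ the input $\xi_j=(\omega_j,G_j)$, where the $G_j$ are i.i.d.\ centred Gaussian families independent of $\omega$.

Take a fixed finite rooted bipartite tree with signed edges, and define $m$, $\ell$ and $A$ as before. We require the signs at each frequency vertex to sum to $0$, except that they sum to $1$ at the root if the root is a frequency vertex. To each labelling $\bj$ of the site vertices by $1,\dots,n$, attach a complex random variable $\Phi(\bj)$ with the following properties.
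\begin{itemize}
\item[(T1)] $\Phi(\bj)$ is a function of the inputs $\xi_{j_v}$. Given $\omega$, it is a Gaussian polynomial whose degree and $L^2$ norm are bounded uniformly in $n$, $\bj$ and $\omega$.
\item[(T2)] $\Phi(\bj)=0$ if $\omega_{j_v}=0$ for some site vertex $v$ other than the root.
\item[(T3)] Negating $G_j$ multiplies $\Phi(\bj)$ by $(-1)^d$. Here $d$ is the total degree of the site vertices labelled $j$, plus one if the root is among them.
\end{itemize}
According as the root $o$ is a site vertex or a frequency vertex, form
\[
p_i=n^{m-\ell/2}\sum_{j_o=i,\ A\bj=0}\Phi(\bj)
\qquad\text{or}\qquad
q(\theta)=n^{m-1-\ell/2}\sum_{(A\bj)_a=0,\ a\ne o}e\big(\theta(A\bj)_o\big)\Phi(\bj).
\]
The equations hold in $\Z$ in the open model and modulo $n$ in the periodic model. In both cases, the number of solutions is bounded by the number modulo $n$. Finite sums of such expressions are called \emph{site arrays} and \emph{frequency arrays}, respectively.

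These classes are stable under several operations. Attaching a new root shows that $\widehat{\omega p}$ is a frequency array and that $\re\check q$ is a site array. Gluing roots shows that a product of an odd number of site arrays is a site array, and that $q_0q_1\bar q_2\cdots q_{2r-1}\bar q_{2r}$ is a frequency array. We may also multiply $p_i$ by a uniformly bounded function of $(i,\omega_i)$.

\begin{lem}\label{lemmom}
Let $p$ be a real site array and $q$ a frequency array.

\textup{(a)} Given $\omega$, all moments of $p_i$ and $q(\theta)$ are bounded, uniformly in $n$, $i$, $\theta$ and $\omega$.

\textup{(b)} $\Var(\sum_ip_i^2)=O(n)$.

\textup{(c)} Given $\omega_i=0$, the odd cumulants of $\re\check q_i$ vanish, and each cumulant of even order at least $4$ is $O(1/n)$, uniformly in $i$.
\end{lem}

\begin{proof}
In each case, expand by multilinearity. Group the labellings according to the pattern of equalities among the labels, and identify site vertices with equal labels. There are finitely many patterns, and the joint moments of the $\Phi$'s are bounded. By (T3), a term vanishes unless every site vertex of the resulting graph has even degree.

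For (a), glue the roots of two trees. Lemma \ref{lemcount}(a), with the root label prescribed, bounds $\E[p_i^2\mid\omega]$. Lemma \ref{lemcount}(b) bounds $\E[|q(\theta)|^2\mid\omega]$. Hypercontractivity gives the higher moments.

For (b), the covariance of a term of $p_i^2$ and a term of $p_j^2$ vanishes unless they share a label. So only connected graphs contribute, and Lemma \ref{lemcount}(a) applies.

For (c), a cumulant of order $r$ involves $r$ trees, each joined by one edge to a site vertex $o$ labelled $i$. By (T2), no other site vertex is labelled $i$. All frequency vertices and all other site vertices have even degree, so $r$ must be even. The inputs are independent, so the joint cumulant of the $\Phi$'s vanishes unless shared labels connect all $r$ trees. Thus $D-o$ is connected. For $r\ge4$, Lemma \ref{lemcount}(c) with $j_o=i$ gives the bound $O(1/n)$.
\end{proof}

Call a sequence of random vectors $y\in\R^n$ \emph{approximable} if, for each $\delta>0$, some real site array $p$ satisfies $\limsup n^{-1}\E|y-p|^2\le\delta$. Define approximable functions of $\theta$ in the same way, using frequency arrays and $\E\int|\cdot|^2$. The maps $y\mapsto\widehat{\omega y}$ and $q\mapsto\re\check q$ preserve approximability. So do the following nonlinear maps.

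\begin{lem}\label{lemclose}
\textup{(a)} Let $y$ be approximable. Let $f_j:\R\to\R$ be odd and uniformly Lipschitz, where $f_j$ may depend on $\omega_j$. Then $(f_j(y_j))_j$ is approximable.

\textup{(b)} Let $q$ be approximable. Let $f:\mathbb C\to\mathbb C$ be Lipschitz, with $f(wz)=wf(z)$ for $|w|=1$. Then $f(q)$ is approximable.
\end{lem}

\begin{proof}
Work conditionally on $\omega$. For $0<r<1$, let $P$ be the Ornstein--Uhlenbeck operator that multiplies the $k$th chaos by $r^k$. Let $X$ be a real Gaussian polynomial of bounded degree and bounded $L^2$ norm. By hypercontractivity and H\"older's inequality, $M=PXP$ is a self-adjoint operator on $L^2$ whose norm is bounded in terms of $r$ and these two bounds.

Put $u_s=e^{\ii sX}$. Then
\[
(X-M)u_s=(1-P)(Xu_s)+P\big(X(1-P)u_s\big).
\]
Let $X'$ be $X$ evaluated at an $r$-correlated copy of the Gaussians. Then $\|X-X'\|_4\le C\sqrt{1-r}$. By Mehler's formula, $\|(X-M)u_s\|_2\le C(1+|s|)\sqrt{1-r}$. Duhamel's formula now gives
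\begin{equation}\label{duh}
\Big\|e^{\ii X}-\sum_{k\ge0}\frac{\ii^k}{k!}M^k1\Big\|_2\le C\sqrt{1-r}.
\end{equation}
For fixed $r$, the series converges uniformly over the $X$ considered.

To prove (b), we may assume that $q$ is a frequency array. By Lemma \ref{lemmom}(a), we may also assume that $f$ is smooth and compactly supported, with the same symmetry. Write
\[
f(z)=\int_{\mathbb C}\tilde f(t)e^{\ii\re(\bar tz)}\,dt .
\]
Then $\tilde f$ is a Schwartz function with the symmetry of $f$. Restrict the integral to a large disc, apply \eqref{duh} to $X=\re(\bar tq(\theta))$ with $r$ near $1$, and truncate the series. This approximates $f(q(\theta))$ in $L^2$, uniformly in $n$, $\theta$ and $\omega$.

The approximant is a fixed linear combination of products of the operators $PqP$ and $P\bar qP$, applied to $1$. Integration over $\arg t$ removes all products except those with exactly one more $q$ than $\bar q$. Since $P$ acts only on the weights $\Phi$ and preserves (T1)--(T3), the remaining terms are frequency arrays.

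Part (a) is proved in the same way, with $X=tp_j$ for real $t$. Only odd $k$ survive, and the coefficients are uniformly bounded functions of $(j,\omega_j)$.
\end{proof}

\subsubsection{Verification of (C2)}

We first turn (C1) into a logarithmic Sobolev inequality. The argument is that of Chen and Eldan \cite{CE}; see also Bauerschmidt and Dagallier \cite{BD}.

\begin{lem}\label{lemLSI}
Let $\mu=e^{-V}dy$ be a probability measure with $\nabla^2V\ge-LI$, $L\ge0$. Suppose that all the laws proportional to $e^{b\cdot y-t|y|^2/2}\mu$, $t\ge0$, have covariance at most $8I$. Then, for positive $f$,
\[
\Ent_\mu f\le\tfrac12e^{8(L+1)}\int|\nabla f|^2/f\,d\mu .
\]
\end{lem}

\begin{proof}
Let $\mu_t\propto e^{b_t\cdot y-t|y|^2/2}\mu$ be the stochastic localisation of $\mu$. The martingale $M_t=\int f\,d\mu_t$ has diffusion coefficient $\Cov_{\mu_t}(f,y)$. The centred log-Laplace transform of $\mu_t$ is at most $4|b|^2$. So the entropy inequality gives $|\Cov_{\mu_t}(f,y)|^2\le16M_t\Ent_{\mu_t}f$. By It\^o's formula,
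\[
\frac d{dt}\E\Ent_{\mu_t}f=-\frac12\,\E\frac{|\Cov_{\mu_t}(f,y)|^2}{M_t}\ge-8\,\E\Ent_{\mu_t}f .
\]
At $t=L+1$, the Bakry--\'Emery criterion gives $\Ent_{\mu_t}f\le\frac12\int|\nabla f|^2/f\,d\mu_t$. Take expectations and use $\E\mu_t=\mu$.
\end{proof}

\begin{lem}\label{lemapp}
Fix $0<\beta\le\beta_0$, $\eta\in(0,1)$, $\epsilon\in[0,1)$ and a sequence $\lambda^{(n)}\in\Lambda$. For each $\delta>0$ there are a real site array $p$, a frequency array $q$, and a random vector $y$ with conditional law $\mu_\omega$ given $\omega$, such that
\[
\limsup_n\,n^{-1}\E\big[|\omega y-p|^2+|h(\omega y)-\re\check q|^2\big]\le\delta .
\]
\end{lem}

\begin{proof}
Up to normalisation, $\mu_\omega$ has density $e^{-V}$, where
\[
V(y)=H(\omega y)+\sum_j\Big[\Big(\frac1{2\eta}-\lambda_j\omega_j\Big)y_j^2-\log\cosh\frac{\sqrt{1-\eta}\,y_j}\eta\Big].
\]
Since $H$ is convex, $\nabla^2V\ge-\eta^{-2}I$. Let $G_j$ consist of a standard normal variable $g_j$ and an independent Brownian motion $W_j$. Solve
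\[
dY_t=-\nabla V(Y_t)\,dt+\sqrt2\,dW_t,\qquad Y_{0,j}=f_j(g_j),
\]
where $f_j$ is the increasing map that carries $N(0,1)$ to $\nu_\eta^{\lambda_j\omega_j}$. Thus $Y_0$ has law $\pi_\omega$.

The maps $f_j$ are odd and uniformly Lipschitz. Indeed, for $u\ge0$, Mills' ratio bounds give $f_j'(u)\le C(1+u)/(1+f_j(u))$, and comparison of tails gives $u\le C(1+f_j(u))$. All estimates below are conditional on $\omega$ and uniform in it.

\emph{Step 1: convergence to equilibrium.} The relative entropy of $\pi_\omega$ with respect to $\mu_\omega$ is at most $\int H(\omega y)\,d\pi_\omega\le48\beta n$. By (C1) and Lemma \ref{lemLSI}, it decays exponentially along the diffusion, at a rate independent of $n$. By the theorem of Otto and Villani \cite{OV}, a logarithmic Sobolev inequality bounds the squared Wasserstein distance by a constant times the relative entropy. So we can couple $Y_T$ with $y\sim\mu_\omega$ in such a way that
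\begin{equation}\label{W2}
\E|Y_T-y|^2\le Ce^{-T/C}n .
\end{equation}

\emph{Step 2: a priori bounds.} Fix $T$. By the lower bound on $\nabla^2V$ and Gronwall's inequality, for $t\le T$ the vector $Y_t$ is a Lipschitz function of $(g,W)$ in the Cameron--Martin norm. The Lipschitz constant does not depend on $n$. The function is also odd. By Gaussian concentration, all moments of $Y_{t,j}$ and $\widehat{\omega Y_t}(\theta)$ are bounded.

By the entropy inequality and \eqref{tail},
\[
\Prob\big(Q(\omega Y_t)>150\big)\le\frac{48\beta n+\log2}{102\beta n}<\frac12
\]
for large $n$. By Lemma \ref{lemQ}(e), $Q(\omega Y_t)^{1/4}$ has Lipschitz constant $O(n^{-1/4})$. Hence $\Prob(Q(\omega Y_t)>200)\to0$, uniformly in $t\le T$.

\emph{Step 3: $Y_T$ is approximable.} Put
\[
\psi_K(z)=z\min(|z|,K)^2,\qquad h^K(y)=4\re\big(\psi_K(\hat y)\big)^\vee .
\]
The map $h^K$ is Lipschitz uniformly in $n$, and it is the gradient of a convex function. Also $|z|z|^2-\psi_K(z)|\le|z|^4/K$.

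Let $Y^K$ solve the equation for $Y$, with the same noise and initial value, but with $\nabla H$ replaced by $\beta h^K$. By Step 2, the two drifts evaluated at $Y_t$ differ by at most $n(CK^{-2}+o(1))$ in mean square. The new drift satisfies the same one-sided Lipschitz bound, which does not depend on $K$. Gronwall's inequality gives
\[
\limsup_n n^{-1}\E|Y_T-Y_T^K|^2\le C_TK^{-2}.
\]
The Euler scheme for $Y^K$ with step $\Delta t$ has mean square error at most $C_{K,T}\,n\,\Delta t$. The vector $g$ and the increments of $W$ are site arrays with one vertex. So every Euler iterate is approximable, by Lemma \ref{lemclose}. Hence $Y_T$ is approximable.

\emph{Step 4.} By (C1), $\langle|h(\omega y)-h^K(\omega y)|^2\rangle\le CnK^{-2}$. Choose a new large $K$, and then choose $T$ large in \eqref{W2}. It remains to approximate $\omega Y_T$ and $4\psi_K(\widehat{\omega Y_T})$, which is possible by Step 3 and Lemma \ref{lemclose}.
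\end{proof}

The first claim of (C2) follows from Lemmas \ref{lemapp} and \ref{lemmom}(b). For the second, take $q$ from Lemma \ref{lemapp}, and put
\[
X_i=\re\check q_i,\qquad \tilde\sigma_i^2=\E[X_i^2\mid\omega_i=0],\qquad\chi_i=\E[e^{\ii tX_i}\mid\omega].
\]
By Lemma \ref{lemmom} and the method of moments, uniformly in $i$,
\[
\E[\chi_i\mid\omega_i=0]=e^{-\tilde\sigma_i^2t^2/2}+o(1).
\]
Let $q'$ be built from the same $\omega$ and an independent copy $G'$ of $G$. Then $q-q'$ is a frequency array for the inputs $(\omega_j,G_j,G_j')$. Since $\E[X_i\mid\omega]=0$, the same argument gives
\[
\E[|\chi_i|^2\mid\omega_i=0]=e^{-\tilde\sigma_i^2t^2}+o(1).
\]
Therefore $\E[|\chi_i-e^{-\tilde\sigma_i^2t^2/2}|^2\mid\omega_i=0]\to0$. Finally,
\[
\limsup n^{-1}\sum_i\E[(h_i-X_i)^2\mid\omega_i=0]\le\delta/\epsilon .
\]
This controls the mean squares of both $\sigma_i-\tilde\sigma_i$ and $\langle e^{\ii th_i}\rangle-\chi_i$. Letting $\delta\to0$ verifies (C2).

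\subsubsection{Verification of (C3)}

Choose $i$ uniformly, and then choose $\omega$ conditioned on $\omega_i=0$. By (C1), (C2) and Lemma \ref{lemQ}(d), the bounded Lipschitz distance between the law of $(h_i,S_{ii})$ under $\mu_\omega$ and $N(0,\sigma_i^2)\otimes\delta_{8v_n}$ tends to zero in probability.

Consider any deterministic sequence $(i,\omega)$ along which this distance tends to zero and $(\lambda_i,\sigma_i,v_n)\to(\lambda_*,\sigma,v)$. Let $\omega^+$ be $\omega$ with the hole at $i$ filled. Put $c=\lambda_*+\beta^2\sigma^2/2-4\beta v$. It suffices to show that the law of $y_i$ under $\mu_{\omega^+}$ converges weakly to $\nu_\eta^c$, because the moments of $y_i$ are bounded by (C1).

The density of $\mu_{\omega^+}$ with respect to $\mu_\omega$ is proportional to $e^{\lambda_iy_i^2-\Delta(y_i)}$, where
\[
\Delta(s)=H(\omega y+s\be_i)-H(\omega y).
\]
Under $\mu_\omega$, the coordinate $y_i$ has law $\nu_\eta$ and is independent of $\omega y$. By \eqref{tail} and \eqref{Hder}, with $\mu_\omega$-probability tending to one,
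\[
\Delta(s)=\beta sh_i(\omega y)+\tfrac12\beta s^2S_{ii}(\omega y)+O(|s|^3n^{-1/2}).
\]

On the event $\Omega_R=\{|y_i|\le R,\ |h_i(\omega y)|\le R\}$, the variable $\Delta(y_i)$ is bounded, again by \eqref{Hder}. So the conditional law of $y_i$ under $\mu_{\omega^+}$, given $\Omega_R$, converges to the law proportional to
\[
\mathbf 1_{|s|\le R}\;e^{(\lambda_*-4\beta v)s^2}\,\E\big[e^{-\beta sX}\mathbf 1_{|X|\le R}\big]\,\nu_\eta(ds),\qquad X\sim N(0,\sigma^2).
\]
As $R\to\infty$, this law tends to $\nu_\eta^c$.

It remains to remove the conditioning. Lemma \ref{lemQ} gives
\[
|h_i(\omega y)-h_i(\omega^+y)|\le C|y_i|\big(\rho(\omega^+y)^2+y_i^2\big).
\]
So (C1), applied to $\mu_{\omega^+}$, yields $\mu_{\omega^+}(\Omega_R)\ge1-C/R^2$. This verifies (C3).

\subsubsection{Completion of the proof}

Write $y=\sqrt{1-\eta}\,x+\sqrt\eta\,g$ and integrate by parts in $g$. With $\langle\cdot\rangle$ extended to the pair $(x,g)$,
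\[
\partial_\eta F=\E\Big\langle\frac{x\cdot\nabla U_\omega}{2\sqrt{1-\eta}}+\frac12|\nabla U_\omega|^2-\frac12\sum_i\partial_i^2U_\omega\Big\rangle .
\]
By (C1) and \eqref{Hder}, there is an absolute $C$ such that
\begin{equation}\label{deta}
|\partial_\eta F(\eta,\lambda)|\le Cn(1-\eta)^{-1/2}.
\end{equation}
Hence $F_*(\eta)=\min_{\lambda\in\Lambda}F(\eta,\lambda)$ is absolutely continuous on $[0,1]$. At a point of differentiability, $F_*'(\eta)=\partial_\eta F(\eta,\lambda)$ for any minimiser $\lambda$.

Fix $\epsilon,\eta\in(0,1)$, and let $\lambda$ be a minimiser for each $n$. We claim that $c_i\,\partial_{\lambda_i}F\le0$ for every $i$. If $|\lambda_i|<1/8$, the derivative is zero. If $\lambda_i=\pm1/8$, then $\lambda_i\,\partial_{\lambda_i}F\le0$, and $c_i$ has the sign of $\lambda_i$. This proves the claim. Now
\[
\partial_{\lambda_i}F=(1-\epsilon)\,\E[\langle y_i^2-1\rangle\mid\omega_i=1].
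\]
So (C3) gives
\[
n^{-1}\sum_ic_i\int(s^2-1)\,d\nu_\eta^{c_i}\le o(1).
\]
The function $c\mapsto\int(s^2-1)\,d\nu_\eta^c$ vanishes at $0$, and its derivative is bounded away from zero on $[-1/4,1/4]$. Therefore $n^{-1}\sum c_i^2\to0$.

Let $f$ be the $\eta$-derivative of the log-density of $\nu_\eta$. It has at most quadratic growth, and $\int f\,d\nu_\eta=0$. Differentiating the density gives $\partial_\eta F=\sum_i\E\langle f(y_i)\rangle$, and the holes contribute zero. By (C3),
\[
n^{-1}\partial_\eta F=(1-\epsilon)\,n^{-1}\sum_i\int f\,d\nu_\eta^{c_i}+o(1)=O\Big(n^{-1}\sum_i|c_i|\Big)+o(1)\longrightarrow0 .
\]
By \eqref{deta} and dominated convergence, $F_*(1)-F_*(0)=o(n)$ for every fixed $\epsilon\in(0,1)$.

We next remove the holes. If $\omega$ and $\omega^+$ differ only at $i$, then \eqref{Hder} gives
\[
|U_{\omega^+}-U_\omega|\le C(1+y_i^2+h_i^2),
\]
where $h_i$ may be evaluated at either $\omega y$ or $\omega^+y$. Apply Jensen's inequality under $\mu_\omega$ and under $\mu_{\omega^+}$, and use (C1). This shows that filling a hole changes the log-partition function by at most an absolute constant. So $F$ differs from its value at $\epsilon=0$ by at most $C\epsilon n$, uniformly in $\eta$ and $\lambda$.

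Letting $\epsilon\to0$, we obtain $F_*(1)-F_*(0)=o(n)$ for $\epsilon=0$ too. By \eqref{tail}, replacing $H$ by $\beta nQ$ changes $F$ by at most $\log2$. At $\eta=0$ the multipliers have no effect. This proves Theorem \ref{thgauss}. \qed

\subsection{Proof of Theorem \ref{thper}}

(a) In the periodic model, the function of $\lambda$ in Theorem \ref{thgauss} is convex and invariant under cyclic shifts. So it has a constant minimiser, which we also call $\lambda$. We have
\[
nQ(g)=\sum_{k=0}^{n-1}|\hat g(k/n)|^4,\qquad|g|^2=\sum_{k=0}^{n-1}|\hat g(k/n)|^2 .
\]
For $0<k<n/2$, the variables $|\hat g(k/n)|^2$ are independent standard exponentials, and each occurs twice. The remaining one or two terms are independent of them and contribute $O(1)$ to the logarithm. By \eqref{EQ},
\[
n^{-1}\log Z_n^\circ(\beta)\to\log2+\beta+\min_{|\lambda|\le1/8}\Big\{-\lambda+\frac12\log\int_0^\infty e^{-(1-2\lambda)t-2\beta t^2}\,dt\Big\}.
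\]
The expression in braces is convex in $\lambda$, and at $\beta=0$ it has a strict minimum at $\lambda=0$. After decreasing $\beta_0$, the restriction $|\lambda|\le1/8$ can therefore be dropped. The substitution $\kappa=1-2\lambda+4\beta$ gives \eqref{phi}.

(b) The function minimised in \eqref{phi} is analytic, strictly convex and coercive in $\kappa$. So $\phi$ is analytic on $(0,\infty)$. Let $t$ have density proportional to the integrand in \eqref{phi} at the minimiser. Then $\E t=1$, and
\[
u(\beta):=-\phi'(\beta)=\Var t,\qquad\phi''(\beta)=2\min_c\Var(t^2+ct)>0,\qquad u(0+)=1 .
\]
By the Gibbs variational principle, the law of $t$ attains $I(u(\beta))$. Computing its entropy gives
\[
\phi(\beta)+\beta u(\beta)=\log2-I(u(\beta))/2 .
\]

Take $u_0=u(\beta_0)$ and $u=u(\beta)$ with $0<\beta<\beta_0$. The upper bound on the count follows from (a) and Markov's inequality. For the lower bound, let $\beta<\beta'<\beta_0$. The limit in (a) is differentiable. So under the Gibbs measure at $\beta'$, the ratio $\cE^\circ/n$ converges in probability to $u(\beta')<u$. Hence the count is at least $\exp\{n(\phi(\beta')+\beta'u(\beta'))-o(n)\}$. Now let $\beta'\downarrow\beta$.

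(c) An analytic subsequential limit would equal $\phi$ on $(0,\infty)$, by (a). Since $\beta^{-1}\log Z_n^\circ(\beta)$ is non-increasing, so would be $\phi(\beta)/\beta$. But for every $\beta>0$,
\[
\int_{-1}^1e^{-2\beta s^2}\,ds\le\min_\kappa\int_{-1}^\infty e^{-\kappa s-2\beta s^2}\,ds\le\sqrt{\pi/(2\beta)} .
\]
Thus $\phi(\beta)/\beta$ is negative for large $\beta$ and tends to $0$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thopen}}

Take $\epsilon=0$, $\lambda=0$ and a fixed $\eta\in(0,1)$. Call an array \emph{homogeneous} if, for each pattern of equalities among the labels, its weight $\Phi$ is a fixed function of the inputs $G_{j_v}$. This function may depend neither on $n$ nor on the values of the labels. All the arrays constructed in Lemmas \ref{lemclose} and \ref{lemapp} are now homogeneous, because none of the choices made there depends on $n$ or on the site.

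We claim that $n^{-1}\E[p\cdot p']$ converges for homogeneous site arrays $p$ and $p'$. Expand as in Lemma \ref{lemmom}, and remove the conditions that labels be distinct by inclusion--exclusion. We obtain a fixed linear combination, over finitely many diagrams, of the quantities
\begin{equation}\label{vol}
n^{m-\ell/2-1}\#\{\bj\in\{1,\dots,n\}^s:A\bj=0\}.
\end{equation}
The rational subspace $\ker A$ contains $(1,\dots,1)$, so it meets the open unit cube. Thus the count in \eqref{vol} equals $cn^d(1+o(1))$, where $d=\dim\ker A$ and $c>0$ is a normalised volume. By Lemma \ref{lemcount}(a), the quantity \eqref{vol} is bounded. Hence it converges, which proves the claim.

By Euler's identity, $Q=y\cdot h/(4n)$. So Lemma \ref{lemapp} and the claim show that $\langle Q\rangle$ converges for every $\beta\in(0,\beta_0]$. By \eqref{tail} and (C1),
\[
n^{-1}\partial_\beta F(\eta,0)=-\langle\Psi(Q)\rangle=-\langle Q\rangle+o(1),
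\]
and this derivative is bounded. Since $F=0$ at $\beta=0$, dominated convergence shows that $n^{-1}F(\eta,0)$ converges.

By \eqref{deta}, $|F(\eta,0)-F(0,0)|\le Cn\eta$. Letting $\eta\to0$, we see that $n^{-1}F(0,0)$ converges. The theorem now follows from \eqref{tail} and \eqref{EQ}. \qed

\end{document}
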